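\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Et}{\tilde{\mathcal E}}
\newcommand{\wt}{\tilde w}
\newcommand{\x}{\mathbf x}
\newcommand{\xt}{\tilde{\mathbf x}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}:\ }

\title{Relaxation of bump-like Cahn--Hilliard solutions\\ by reflection and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

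\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the relaxation theorems of Biesenbach, Schubert, and Westdickenberg for the Cahn--Hilliard equation on a large torus and on the line. The initial data lie at a finite, not necessarily small, $L^1$ distance from a bump of length of order $L$. Two observations carry the proof. The dual equation that controls the $L^1$ distance can be posed on fixed intervals and solved by reflection, which removes the Schauder theory. The energy and dissipation estimates follow from two first-order ODEs, which removes the compactness arguments. One assertion of the torus theorem, an $L^\infty$ bound of order $L^{-1/2}$ at times of order $L^2$, is false as printed. We give a counterexample and prove that the bound holds after a further time of order $L^2\log L$.
\end{abstract}

\section{Introduction}

This paper concerns the approach to a state with two transition layers under the one-dimensional Cahn--Hilliard equation
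\begin{equation}\label{ch}
u_t=\mu_{xx},\qquad \mu:=-u_{xx}+G'(u),\qquad u(0)=u_0 .
\end{equation}
Here $G$ is a double-well potential with wells at $\pm1$; see Assumption~\ref{ass}. The energy and the dissipation are
\[
E=\int\tfrac12u_x^2+G(u)\,dx,\qquad D=\int\mu_x^2\,dx .
\]
For $s<t$ and every Lipschitz test function $\varphi$, equation \eqref{ch} gives
\begin{equation}\label{flow}
\dot E=-D,\qquad \Big|\int\varphi\,(u(t)-u(s))\,dx\Big|\le\|\varphi_x\|_2\,H(s,t),\quad\text{where }H(s,t):=\int_s^tD^{1/2}.
\end{equation}
The kink $v$ solves $v'=\sqrt{2G(v)}$ with $v(0)=0$. We write $v_a=v(\cdot-a)$ and $e_*=E(v)=\int_{-1}^1\sqrt{2G}$. Throughout, the energy is assumed to be too small for four layers:
\begin{equation}\label{ebd}
E(u_0)\le4e_*-\epsilon .
\end{equation}
There are two settings.

\smallskip
\noindent\underline{Problem 1}: The domain $I$ is the torus $[-L,L]$, and $u_0$ has mean $m\in[-3/4,3/4]$.

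\noindent\underline{Problem 2}: The domain is $I=\R$, and $u$ tends to $-1$ at $\pm\infty$.
\smallskip

Biesenbach, Schubert, and Westdickenberg \cite{BSW} showed in both settings that a finite $L^1$ distance to a bump stays bounded and forces the energy gap to decay like $t^{-1/2}$. On the torus, exponential convergence to a single bump follows. Our aim is to reach these conclusions by elementary means. No result from \cite{BSW} or its predecessors is used in the proofs.

\subsection{The slow manifolds}

We keep the reference states of \cite{BSW}. On the torus, the \emph{bump} $w$ minimizes $E$ among functions of mean $m$ and has its maximum at the origin. We denote by $w_c=w(\cdot-c)$ a translate that is closest to $u$ in $L^2$, and we set $\E=E(u)-E(w)$.

Let $I_\pm=I\cap\{\pm x>0\}$. A \emph{glued kink profile} with zeros $\alpha\in I_-$ and $\beta\in I_+$ equals $v_\alpha$ on $I_-$ and $-v_\beta$ on $I_+$, except within distance one of the gluing points ($0$, and also $\pm L$ on the torus). There it is interpolated smoothly and is exponentially close to $\pm1$ in $H^1$. The profile belongs to $\N(0,L)$ if its zeros have distance at least $L/2$ (on the line) or $L/16$ (on the torus) from the gluing points. We denote by $\wt$ the profile whose zeros $\xt=(\tilde a,\tilde b)$ minimize $\|u-v_\alpha\|_{L^2(I_-)}$ and $\|u+v_\beta\|_{L^2(I_+)}$. We set
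\[
\Et=E(u)-E(\wt),\qquad \Delta c(t)=\sup_{s\le t}|c(s)-c(0)|,\qquad \Delta\xt(t)=\sup_{s\le t}|\xt(s)-\xt(0)| .
\]
If a minimizer is not unique, any choice is allowed.

\subsection{Result for Problem 1}

Given a bound $W_0$ on the initial $L^1$ distance, we abbreviate $W:=W_0+1$.

\begin{theorem}\label{t:torus}
There is a constant $C$, depending only on $G$, such that for all $W_0<\infty$ and $\epsilon>0$ the following holds once $L$ is large enough. Let $u$ be a smooth solution of Problem~1 with \eqref{ebd} and $\|u_0-w\|_1\le W_0$. Then there is a point $c_*$ such that, for all $t>0$, we have $\wt\in\N(0,L)$ and
\begin{gather}
\|u-w_c\|_1+\|u-\wt\|_1+\Delta\xt+\Delta c\lesssim W,\label{T1}\\
\E(t)\lesssim\min\Big\{\E(0),\ \frac{W^2}{t^{1/2}}\,e^{-t/(CL^2)}\Big\},\qquad D(t+1)\lesssim\E(t),\label{T2}\\
|\Et-\E|\le e^{-L/C},\qquad\|u-\wt\|_\infty\lesssim\E^{1/2}+e^{-L/C},\label{T3}\\
\|u-w_c\|_\infty+|c-c_*|\lesssim(L\E)^{1/2}.\label{T4}
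\end{gather}
\end{theorem}

The stages of the relaxation are obtained by inserting \eqref{T2} into \eqref{T3} and \eqref{T4}.

\begin{corollary}[Timescales]\label{c:times}
Fix $\Lambda\ge1$ and let
\[
T_0=\Lambda W^4,\qquad T_1=\Lambda L^2,\qquad T_2=T_1+2CL^2\log W,\qquad T_3=T_2+CL^2\log L .
\]
For large $L$, with constants independent of $\Lambda$,
\begin{alignat*}{2}
\E+|\Et|+\|u-\wt\|_\infty^2&\lesssim\Lambda^{-1/2}&&\text{at }t=T_0,\\
\E+|\Et|+D+\|u-\wt\|_\infty^2&\lesssim\Lambda^{-1/2}\,W^2L^{-1}e^{-(t-T_1)/(CL^2)}\qquad&&\text{for }T_1\le t\le T_2,\\
\E+D&\lesssim\Lambda^{-1/2}\,L^{-1}e^{-(t-T_2)/(CL^2)}&&\text{for }t\ge T_2,\\
\|u-w_c\|_\infty^2+|c-c_*|^2&\lesssim\Lambda^{-1/2}\,e^{-(t-T_2)/(CL^2)}&&\text{for }t\ge T_2,\\
\|u-w_c\|_\infty^2&\lesssim\Lambda^{-1/2}\,L^{-1}e^{-(t-T_3)/(CL^2)}&&\text{for }t\ge T_3 .
\end{alignat*}
\end{corollary}

Taking $\Lambda$ large gives the smallness that is written as $\ll$ in \cite{BSW}. The relation $\E\sim|\Et|$ stated there follows from \eqref{T3} whenever $\E\ge2e^{-L/C}$. In general it must be read up to an exponentially small error, since for $u_0=w$ we have $\E=0$ while $\Et$ depends on the gluing. With this reading, and with $\log W_0$ understood as $\log(W_0+2)$, we recover every assertion of \cite[Theorem~1.3]{BSW} but one.

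The exception is the bound $\|u-w_c\|_\infty\lesssim L^{-1/2}$, which \cite[(1.20), (1.22)]{BSW} asserts from time $T_2$ on and which we obtain from time $T_3$ on. The printed version cannot be proved, because it is false.

\begin{proposition}[Counterexample]\label{p:counter}
Let $G(u)=\frac14(1-u^2)^2$, $m=0$, and $\epsilon=e_*$. There are a fixed $W_0$ and, for all large $L$, solutions as in Theorem~\ref{t:torus} with $\E(0)\lesssim1/L$ such that
\[
\liminf_{L\to\infty}\ \inf_y\|u(KL^2)-w(\cdot-y)\|_\infty>0\qquad\text{for every }K>0 .
\]
In particular, the factor $L$ in \eqref{T4} is sharp.
\end{proposition}

\begin{remark}[Source of the discrepancy]
Shortening the bump by $s$ and spreading the lost mass evenly over the torus costs an energy of order $s^2/L$ only. The estimate $\|u-w_c\|_{H^1}^2\lesssim\E$ in \cite[Lemma~2.3]{BSW} therefore needs a factor $L$ on the right.
\end{remark}

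\subsection{Result for Problem 2}

\begin{theorem}\label{t:line}
For all $W_0<\infty$ and $\epsilon>0$ the following holds once $L$ is large enough. Let $u$ be a smooth solution of Problem~2 with \eqref{ebd} and $\|u_0-\wt_0\|_1\le W_0$ for some $\wt_0\in\N(0,2L)$. Then, for $0<t\le L^{5/2}$, we have $\wt\in\N(0,L)$ and
\begin{gather}
\|u-\wt\|_1\lesssim W,\qquad\Delta\xt\lesssim W\,(1+t^{1/4}L^{-1/2}),\label{R1}\\
|E(u)-2e_*|+|\Et|+\|u-\wt\|_\infty^2\lesssim\min\Big\{|E(u_0)-2e_*|+e^{-L/C},\ \frac{W^2}{t^{1/2}}\Big\}.\label{R2}
\end{gather}
Moreover, there is $T_0\lesssim W^4$ such that $u$ has exactly two zeros $a<b$ on $[T_0,L^{5/2}]$. For $s<t$ in this interval,
\begin{equation}\label{R3}
|a(t)-a(s)|+|b(t)-b(s)|\lesssim1+|\Et(s)|^{1/2}(t-s)^{1/4}\big(1+(t-s)^{1/4}L^{-1/2}\big).
\end{equation}
\end{theorem}

Up to time $T_1=\Lambda L^2$ the factors involving $L^{-1/2}$ are bounded, and we obtain \cite[Theorem~1.9]{BSW}, again with energy gaps compared up to exponentially small errors. The closeness reached at $T_1$ persists until time $L^{5/2}$. We have dropped the normalization $\int(u_0+1)\,dx=2L$. It is not needed, and it conflicts with $\wt_0\in\N(0,2L)$ for large $L$.

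\subsection{Comments on the literature}

Slow motion for well-prepared data was analyzed in \cite{ABF,BH,BX}. Otto and Westdickenberg \cite{OW} treated large perturbations of a kink in $\dot H^{-1}$ by means of energy--energy--dissipation (EED) estimates, and Scholtes and Westdickenberg \cite{SW} extended this to several layers. A recent stability theorem for small $L^2$ perturbations of a kink is due to Kwon and Shim \cite{KS}.

The closest works are \cite{BSW}, which contains the only earlier proof that we know, and the single-kink paper of Otto, Scholtes, and Westdickenberg \cite{OSW}. The plan of pairing a Nash inequality with a duality argument is taken from \cite{OSW}, where the duality idea is credited to Niethammer and Vel\'azquez. So are the dual equation and its boundary conditions. A fixed boundary is used in \cite{OSW} to bound a first moment, but the $L^1$ bounds there and in \cite{BSW} use moving boundaries. A related duality argument for the Mullins--Sekerka flow appears in \cite{OSW2}. Tracking layers with test functions follows \cite{BSW}, and the identity for $\dot D$ follows \cite{OW}. Completing the square in the energy goes back to Bogomolny \cite{Bo} and Modica and Mortola \cite{MM}. It is used in \cite{BSW} to obtain qualitative closeness to a kink, and it is a standard tool for kinks of wave equations, see for instance \cite{CJ}.

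\subsection{Method}

Three points account for the simplification.
\begin{itemize}
\item To bound the $L^1$ distance at time $T$, we solve the dual equation between the positions that the layers have \emph{at time $T$}. The solution is a convolution. Its even derivatives vanish at the endpoints, and this compensates for the motion of the layers. There are three error terms, each sublinear in the $L^1$ distance. No Schauder estimates, cut-offs, or stopping times occur.
\item With $g=\pm\sqrt{2G}$, the chemical potential factors as $\mu=-(\partial_x+g'(u))(u_x-g(u))$. Both factors can be inverted by variation of constants, even for large perturbations. This replaces the compactness arguments, the Hardy inequality, and the study of the linearized operators.
\item The estimates relative to $w$ first come with exponentially small errors. We remove these by rescaling the perturbation.
\end{itemize}

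\subsection{Conventions and organization}

\begin{assumption}\label{ass}
The potential $G\in C^3(\R)$ is even, vanishes at $\pm1$, and is positive elsewhere. Moreover, $\kappa:=G''(1)>0$ and $\int_1^\infty\sqrt{2G}\ge e_*$.
\end{assumption}

The assumptions listed in \cite{BSW} include neither the third derivative nor a condition at infinity, but the proofs there use $G'''$ and an $L^\infty$ bound drawn from the energy. Without our last condition, \eqref{ebd} allows arbitrarily tall spikes when $\epsilon$ is small. We do not need the condition $G'\le0$ on $[0,1]$ from \cite{BSW}. On the line, smoothness of a solution includes that $u+1$ is continuous in time with values in $H^1$ and that its derivatives are square integrable for $t>0$.

\begin{notation}
The constants in $\lesssim$, $\sim$, and $O(\cdot)$ depend only on $G$ and $\epsilon$, and $C$ depends only on $G$. We assume $\epsilon\le e_*$ without loss, and $L$ is always large in terms of $G$, $\epsilon$, and $W_0$. The letter $\eta$ stands for a quantity in $[0,e^{-L/C}]$ that may change from line to line; it absorbs powers of $L$. We write $\|h\|_*=\|h\|_{H^1}+\|h\|_1$. Distances on the torus are taken modulo $2L$.
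\end{notation}

Section~\ref{s:basic} states the estimates common to both problems; each one uses only those before it. The two theorems are deduced in Sections~\ref{s:torus} and~\ref{s:line}. Section~\ref{s:aux} contains the auxiliary proofs, the duality argument, and the counterexample. The EED estimates are proved in the appendix.

\section{Basic estimates}\label{s:basic}

\subsection{EED estimates and their consequences}

We locate the layers by zeros of $u$ rather than by a projection. These zeros need not be unique or depend continuously on time.

\begin{definition}
A function $u$ \emph{has layers} $\x=(a,b)$ if $u(a)=u(b)=0$, the components of $I\setminus\{a,b\}$ (the \emph{phases}) have length at least $L/5$, and
\begin{equation}\label{lay}
\|u_x\|_2+\|u-\chi\|_2\lesssim1,
\end{equation}
where $\chi=1$ on $(a,b)$ and $\chi=-1$ elsewhere. In this case we set
\[
U=\chi\,v\big(\dist(\cdot,\{a,b\})\big),\qquad f=u-U,\qquad M=1+\|u-\chi\|_1,\qquad F=E(u)-2e_*+L^{-2}.
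\]
\end{definition}

By \eqref{lay}, both $\|u\|_\infty$ and $E(u)$ are $O(1)$. Since $U$ consists of pieces of kinks, $E(U)\le2e_*$ and $\|U-\chi\|_1\lesssim1$, and hence $\|f\|_1\lesssim M$. On the torus, consider the period cell that starts at $a-L/10$. The exponential tails of $v$ give, on this cell,
\begin{equation}\label{Uform}
\|U-(v_a-v_b-1)\|_*\le\eta,\qquad\int U\,dx=2(b-a)-2L+O(\eta).
\end{equation}

\begin{lemma}[Existence of layers]\label{l:layers}
On the torus, every $u$ with mean $m$ and $E(u)\le4e_*-\epsilon$ has layers.
\end{lemma}

\begin{lemma}[EED and Nash estimates]\label{l:eed}
If $u$ has layers, then
\begin{gather}
\|f\|_{H^1}^2\lesssim E(u)-2e_*+\eta,\qquad E(u)-2e_*\lesssim\|f\|_{H^1}^2+\eta,\label{energy}\\
|\mu(a)|+|\mu(b)|\lesssim D^{1/2}+\eta,\label{trace}\\
\|f\|_{H^1}^2\lesssim\|f\|_1\|\mu\|_\infty+\eta,\label{pre}\\
F\lesssim M^{4/3}D^{1/3}+L^{-2}.\label{nash}
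\end{gather}
In particular, $F>0$ and $\|f\|_{H^1}^2\lesssim F\lesssim1$.
\end{lemma}

The next two lemmas translate from $U$ to the projections $\wt$ and $w_c$.

\begin{lemma}[Comparison with $\wt$]\label{l:wt}
Suppose that $u$ has layers $a\in I_-$ and $b\in I_+$ at distance at least $L/10$ from the gluing points. Then $E(\wt)=2e_*+O(\eta)$ and
\[
|\xt-\x|\lesssim1,\qquad\|u-\wt\|_1\lesssim M,\qquad\|u-\wt\|_{H^1}^2\lesssim E(u)-2e_*+\eta .
\]
\end{lemma}

\begin{lemma}[Comparison with $w_c$]\label{l:bump}
The bump has layers $\x_w=(a_w,b_w)$, where $-a_w$ and $b_w$ equal $(1+m)L/2+O(1)$. It satisfies $\|w-U_w\|_*\le\eta$ and $E(w)=2e_*+O(\eta)$. For every $u$ as in Lemma~\ref{l:layers},
\[
\|u-w_c\|_*\lesssim\min\{M,(L\E)^{1/2}\},\qquad|\x-\x_w-(c,c)|\lesssim M,\qquad\E\lesssim L^2D .
\]
\end{lemma}

\subsection{General results for the evolution}

Let $u$ be a solution as in Theorem~\ref{t:torus} or Theorem~\ref{t:line}. Let $\x^0$ denote $\x_w$ in the first case and the zeros of $\wt_0$ in the second.

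\begin{lemma}[Rough control of the layers]\label{l:rough}
The solution has layers $\x(t)$ for $0\le t\le L^{5/2}$, and $M(0)+|\x(0)-\x^0|\lesssim W$. For $s<t$ in this range,
\begin{equation}\label{rough}
|\x(t)-\x(s)|\lesssim1+H(s,t)^{2/3}\lesssim L^{5/6}.
\end{equation}
\end{lemma}

\begin{lemma}[Dissipation bound]\label{l:D}
If $u$ has layers on $[t,t+1]$, then $D(t+1)\lesssim E(u(t))-E(u(t+1))$.
\end{lemma}

Since $\dot F=-D$ and $F>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{HF}
H(s,t)^2\le(t-s)F(s).
\end{equation}
Summing over dyadic intervals, we find for $\theta\in\{\frac13,\frac12\}$ that
\begin{equation}\label{dyadic}
F(t)\le A^2t^{-\theta}\ \text{ on }(0,T]\qquad\Longrightarrow\qquad H(0,T)\lesssim A\,T^{(1-\theta)/2}.
\end{equation}

The central estimate says that a suboptimal decay rate already controls the excess mass.

\begin{proposition}[$L^1$ control]\label{p:dual}
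Let $T\le L^{5/2}$ and $A\ge1$. If $F(t)\le A^2t^{-1/3}$ on $(0,T]$, then $M(T)\lesssim M(0)+A$.
\end{proposition}

\begin{proposition}[Algebraic relaxation]\label{p:decay}
For $0<t\le L^{5/2}$,
\[
M\lesssim W,\qquad F\lesssim W^2t^{-1/2},\qquad H(0,t)\lesssim Wt^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $\bar M$ be the supremum of $M$ over $[0,L^{5/2}]$. It is finite, because $F\lesssim1$ allows us to apply Proposition~\ref{p:dual} with $A\sim L^{5/12}$. As long as $F$ exceeds a large multiple of $L^{-2}$, the Nash inequality \eqref{nash} gives $\frac d{dt}F^{-2}=2D/F^3\gtrsim\bar M^{-4}$. Since $F$ decreases and $L^{-2}\le t^{-1/2}$, it follows that
\[
F\lesssim\bar M^2t^{-1/2},\qquad\text{and hence}\qquad F\lesssim F^{2/3}\lesssim\bar M^{4/3}t^{-1/3}.
\]
Proposition~\ref{p:dual} now yields $\bar M\lesssim W+\bar M^{2/3}$, so that $\bar M\lesssim W$. The bound on $H$ follows from \eqref{dyadic}.
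\end{proof}

\section{Problem 1: The torus}\label{s:torus}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
By Lemma~\ref{l:layers}, the solution has layers at all times.

\step1 Energy and excess mass. Lemma~\ref{l:bump} gives $\E\le F$, so Proposition~\ref{p:decay} yields $\E\lesssim W^2t^{-1/2}$ for $t\le L^2$. For $t\ge L^2$ we therefore have $E(u)\le3e_*$, and Lemma~\ref{l:bump} with $\epsilon=e_*$ gives $\E\le CL^2D$. Thus
\[
\E(t)\lesssim W^2L^{-1}e^{-t/(CL^2)}\qquad\text{for }t\ge L^2 .
\]
After doubling $C$, this and Lemma~\ref{l:D} prove \eqref{T2}. For $t\ge L^2$ we also obtain $M\lesssim1+L^{1/2}\|f\|_2\lesssim W$ from \eqref{energy}. Hence $M\lesssim W$ at all times, and Lemma~\ref{l:bump} gives
\begin{equation}\label{wc}
\|u-w_c\|_*\lesssim\min\{W,(L\E)^{1/2}\}.
\end{equation}

\step2 The shift. From $\E\lesssim L^2D$ we get $D^{1/2}\lesssim-L\frac d{dt}\E^{1/2}$, and so $H(s,\infty)\lesssim L\E(s)^{1/2}$. Combined with Proposition~\ref{p:decay} on $[0,L^2]$, this also gives $H(0,\infty)\lesssim WL^{1/2}$.

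Let $\varphi=e^{i\pi x/L}$. Then $\int w_c\varphi=e^{i\pi c/L}\int w\varphi$. Moreover $|\int w\varphi|\gtrsim L$, since $\|w-\chi_w\|_1\lesssim1$ and both phases have length at least $L/5$. For $s<t$ we deduce from \eqref{flow} and \eqref{wc} that
\begin{align*}
|c(t)-c(s)|&\lesssim\Big|\int\varphi\,(w_{c(t)}-w_{c(s)})\,dx\Big|\\
&\lesssim\|u(t)-w_{c(t)}\|_1+\|u(s)-w_{c(s)}\|_1+L^{-1/2}H(s,t)\lesssim\min\{W,(L\E(s))^{1/2}\}.
\end{align*}
So $\Delta c\lesssim W$, the shift has a limit $c_*$, and \eqref{T4} holds.

\step3 The glued profile. By Lemma~\ref{l:bump}, $|\x(t)-\x(0)|\lesssim W$. With Lemma~\ref{l:rough} this gives $|\x(t)-\x_w|\lesssim W$. The points $a_w$ and $b_w$ have distance at least $L/8-O(1)$ from the gluing points. Hence Lemma~\ref{l:wt} applies at all times. It yields $\wt\in\N(0,L)$, the estimates \eqref{T3}, and the remaining parts of \eqref{T1}.
\end{proof}

\section{Problem 2: The line}\label{s:line}

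\begin{proof}[Proof of Theorem~\ref{t:line}]
\step1 Decay. Lemma~\ref{l:rough} shows that $a(t)\le-3L/4$ and $b(t)\ge3L/4$. So Lemma~\ref{l:wt} applies and $\wt\in\N(0,L)$. Proposition~\ref{p:decay}, together with $-\eta\le E(u)-2e_*\le E(u_0)-2e_*$, gives \eqref{R2} and the first part of \eqref{R1}.

\step2 Motion of the layers. Let $\max\{1,|\x(t)-\x(s)|\}\le R\le L/4$. Choose a trapezoidal function $\varphi$ that equals $1$ within distance $R$ of $a(t)$ and vanishes beyond distance $2R$. Then $|\int\varphi\,(\chi(t)-\chi(s))|=2|a(t)-a(s)|$. At each time, $\int\varphi|u-\chi|$ is bounded by $M$ and also by $O(1+R^{1/2}\|f\|_2)$. The same applies to $b$, so \eqref{flow} gives
\[
|\x(t)-\x(s)|\lesssim\min\{W,\,1+(RF(s))^{1/2}\}+R^{-1/2}H(s,t).
\]
The choice $s=0$, $R=L/4$ and Proposition~\ref{p:decay} complete the proof of \eqref{R1}. By \eqref{rough} and \eqref{HF}, we may also take $R\sim\min\{L,1+(t-s)^{1/2}\}$. Using \eqref{HF} again, and $F^{1/2}\lesssim|\Et|^{1/2}+L^{-1}$, we obtain \eqref{R3}.

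\step3 Uniqueness of the zeros. Let $t\ge T_0$, where $T_0$ is a large multiple of $W^4$. Then $\|f\|_\infty$ is small, so every zero of $u$ lies within distance one of $a$ or $b$. In these two neighborhoods, \eqref{trace} and Lemma~\ref{l:D} give $|\mu|\lesssim1$, and hence $|f_{xx}|\lesssim1$. By interpolation, $|f_x|\lesssim\|f\|_\infty^{1/2}$ there. Since $|U_x|\gtrsim1$ there, $u$ is strictly monotone in each neighborhood.
\end{proof}

\section{Auxiliary proofs}\label{s:aux}

\subsection{Proofs of the lemmas on layers and dissipation}

\begin{proof}[Proof of Lemma~\ref{l:layers}]
Fix $\delta\in(0,\frac18)$ with $\int_{1-\delta}^1\sqrt{2G}\le\epsilon/16$.

\step1 We show on either domain that, if $E(u)\le4e_*-\epsilon$ and $u$ takes both values $\pm(1-\delta)$, then $u$ has zeros $a,b$ with \eqref{lay}.

Recall that $\int|u_x|\sqrt{2G(u)}\le E(u)$. Call a minimal interval on which $u$ runs from one of the values $\pm(1-\delta)$ to the other a passage. Each passage costs at least $e_*-\epsilon/8$, and their number is even. So there are exactly two. Choose a zero $a$ in the upward passage and a zero $b$ in the downward one. Then $\chi u>-1+\delta$ everywhere.

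Next, $2\int_{\inf u}^{\sup u}\sqrt{2G}\le E(u)$ implies $\int_1^{\sup u}\sqrt{2G}\le e_*-\epsilon/4$. By Assumption~\ref{ass}, $\sup u\lesssim1$, and likewise $-\inf u\lesssim1$. Therefore $(u-\chi)^2\lesssim G(u)$, which gives \eqref{lay}.

\step2 On the torus, suppose that $u>-1+\delta$ everywhere. Since $m\le\frac34$, the set $\{u\le\frac78\}$ has measure at least $2L/15$, and so $E(u)\gtrsim L$. This is impossible. By symmetry, $u<1-\delta$ everywhere is impossible too, so Step~1 applies. Finally, $|\int(u-\chi)|\lesssim L^{1/2}$ gives $b-a=(1+m)L+O(L^{1/2})$. Both phases are therefore longer than $L/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wt}]
On $I_-$ we have $\|U-v_a\|_*\le\eta$. Minimality of $\tilde a$ gives
\[
\min\{|\tilde a-a|^2,|\tilde a-a|,L\}\lesssim\|v_{\tilde a}-v_a\|_{L^2(I_-)}^2\le4\|u-v_a\|_{L^2(I_-)}^2\lesssim\|f\|_2^2+\eta\lesssim1 .
\]
Hence $|\tilde a-a|\lesssim\|f\|_2+\eta$, and the same holds for $\tilde b$. Since $\|v_\alpha-v_a\|_*\lesssim|\alpha-a|$, we get $\|\wt-U\|_*\lesssim\|f\|_2+\eta$. The claims follow from \eqref{energy} and the exponential tails of $v$.
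\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rough}]
Note that $H(s,t)\le(4e_*t)^{1/2}\lesssim L^{5/4}$. Let $\chi^0$ be the step function with jumps at $\x^0$, so that $\|u_0-\chi^0\|_1\lesssim W$. On the line, apply \eqref{flow} to the tent function $\varphi$ of height one over $(-L,L)$. This gives $\int\varphi u(t)\ge L-O(W+L^{3/4})$, and hence $\sup u(t)>1-\delta$. By the proof of Lemma~\ref{l:layers}, in both problems $u(t)$ has zeros $\x(t)$ with \eqref{lay}.

At time zero,
\[
\|\chi(0)-\chi^0\|_1=\tfrac12\|\chi(0)-\chi^0\|_2^2\le\|\chi(0)-u_0\|_2^2+\|u_0-\chi^0\|_2^2\lesssim W .
\]
This bounds $M(0)$ and $|\x(0)-\x^0|$.

Now let $\chi(t)-\chi(s)$ be a nonzero constant on an interval of length $d$, and let $\varphi$ be the tent of height one over this interval. By \eqref{lay} and \eqref{flow},
\[
d=\Big|\int\varphi\,(\chi(t)-\chi(s))\,dx\Big|\lesssim d^{1/2}+d^{-1/2}H(s,t).
\]
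So $d\lesssim1+H(s,t)^{2/3}\lesssim L^{5/6}$. On the line, the case $s=0$ shows that $b(t)-a(t)\ge L$. In both problems the phases are thus much longer than $d$. The intervals in question must then be those between $a(s)$ and $a(t)$ and between $b(s)$ and $b(t)$, which proves \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:D}]
Let $h=u_t=\mu_{xx}$. Then $\|h\|_2^2\le D^{1/2}\|h_x\|_2$, and Young's inequality gives
\[
\tfrac12\dot D=-\int h_x^2+G''(u)h^2\,dx\lesssim D .
\]
Hence $D(t+1)\lesssim D(s)$ for all $s\in[t,t+1]$. Integrate in $s$.
\end{proof}

\subsection{Control of the excess mass}

\begin{proof}[Proof of Proposition~\ref{p:dual}]
Fix a phase $J$ of $u(T)$. There are at most three, so it suffices to show $\int_J|u(T)-\chi(T)|\lesssim M(0)+A$. By the symmetry $u\mapsto-u$ of the equation, we may assume that $\chi(T)=1$ on $J$. Put
\[
\tau=T-t,\qquad d(t)=1+|\x(t)-\x(T)|,\qquad\sigma(x)=\dist(x,\partial J).
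\]

\step1 The differential inequality. Let $\zeta$ solve
\begin{equation}\label{dualeq}
\zeta_t+\kappa\zeta_{xx}-\zeta_{xxxx}=0\ \text{ in }J,\qquad\zeta=\zeta_{xx}=0\ \text{ on }\partial J,
\end{equation}
with rapid decay if $J$ is unbounded. Integration by parts gives
\[
\frac d{dt}\int_J\zeta\,(u-1)\,dx=\int_J\zeta_{xx}\big(G'(u)-\kappa(u-1)\big)\,dx+\big[\zeta_{xxx}(u-1)-\zeta_x\mu\big]_{\partial J}.
\]
We have $|G'(u)-\kappa(u-1)|\lesssim(u-1)^2\lesssim f^2+|U-1|$. The contribution of $f^2$ is $O(\|\zeta_{xx}\|_\infty F)$. The function $U(t)-1$ is bounded and decays exponentially in $\sigma-d$ on $J\cap\{\sigma>d\}$, so
\begin{equation}\label{moment}
\int_J\sigma\,|U(t)-1|\,dx\lesssim d^2 .
\end{equation}
We combine this with $|\zeta_{xx}|\le\sigma\|\zeta_{xxx}\|_\infty$, which holds because $\zeta_{xx}$ vanishes on $\partial J$. Finally, each endpoint of $J$ is within distance $d$ of a layer of $u(t)$. So \eqref{trace} gives $|\mu|\lesssim(dD)^{1/2}+\eta$ on $\partial J$. Altogether,
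\begin{equation}\label{key}
\Big|\frac d{dt}\int_J\zeta\,(u-1)\,dx\Big|\lesssim\|\zeta_{xx}\|_\infty F+\|\zeta_{xxx}\|_\infty d^2+\|\zeta_x\|_\infty\big((dD)^{1/2}+\eta\big).
\end{equation}

\step2 Reflection. Take $\psi\in C_c^\infty(J)$ with $|\psi|\le1$, and extend it to $\R$ so that it is odd about each endpoint of $J$. Let $\zeta(t)=K_\tau*\psi$, where $K_\tau$ has Fourier transform $e^{-\kappa\tau\xi^2}e^{-\tau\xi^4}$. Then $\zeta$ is odd about the endpoints, so it solves \eqref{dualeq}, and $\zeta(T)=\psi$.

The kernel $K_\tau$ is the convolution of two fixed Schwartz functions, dilated to the scales $\tau^{1/2}$ and $\tau^{1/4}$ with their $L^1$ norms preserved. Derivatives may be placed on either factor. Therefore
\begin{equation}\label{kernel}
\|\partial_x^j\zeta\|_\infty\lesssim\min\{\tau^{-j/2},\tau^{-j/4}\}\qquad\text{for }j=0,1,2,3 .
\end{equation}

\step3 Integration in time. By \eqref{rough} and \eqref{HF}, $d\lesssim1+(\tau F)^{1/3}$. We insert this and \eqref{kernel} into \eqref{key}, and use $F\lesssim F^{2/3}\lesssim F^{1/2}\le At^{-1/6}$. The right-hand side of \eqref{key} is then bounded by a constant times
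\[
A\,\tau^{-5/6}t^{-1/6}+\min\{\tau^{-3/2},\tau^{-3/4}\}+\eta\,\tau^{-1/2}+\tau^{-1/3}D^{1/2}.
\]
The integral of the first term over $(0,T)$ is $2\pi A$. The next two terms contribute $O(1)$. For the last one, we split at $T/2$ and use \eqref{dyadic} and the Cauchy--Schwarz inequality:
\[
\int_0^T\tau^{-1/3}D^{1/2}\,dt\lesssim T^{-1/3}H(0,T)+T^{1/6}F(T/2)^{1/2}\lesssim A .
\]

\step4 The initial term. On $J$, the function $\chi(0)$ differs from $1$ only where $\sigma\le d(0)$. By \eqref{kernel}, $|\zeta(0)|\lesssim\min\{1,T^{-1/2}\sigma\}$. Hence
\[
\Big|\int_J\zeta(0)(u_0-1)\,dx\Big|\lesssim M(0)+\min\{d(0),\,T^{-1/2}d(0)^2\}.
\]
If $T\le1$, then $d(0)\lesssim1$. If $T\ge1$, we use that $H=H(0,T)$ satisfies both $H\lesssim AT^{1/3}$ and $H\lesssim T^{1/2}$. This gives
\[
T^{-1/2}d(0)^2\lesssim1+T^{-1/2}H\cdot H^{1/3}\lesssim A .
\]
We conclude that $\int_J\psi\,(u(T)-1)\lesssim M(0)+A$, and we take the supremum over $\psi$.
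\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Let $\wt_0$ be a glued kink profile with zeros $\pm(L-1)/2$. Set $u_0=\wt_0+\theta$, where the constant $\theta$ makes the mean zero; thus $L\theta\to1$. By Taylor expansion, $\E(0)\le F(0)\lesssim1/L$. By Lemma~\ref{l:bump}, $\|u_0-w\|_1\lesssim1$. So Theorem~\ref{t:torus} applies with a fixed $W_0$.

Let $T=KL^2$ and $n\in\mathbb N$. Constants may now depend on $K$ and $n$. On $[0,T]$ we have $d\lesssim1$ by Section~\ref{s:torus}, as well as $\|f\|_2^2\lesssim F\lesssim1/L$ and $H(0,T)\lesssim L^{1/2}$. Identify either phase $J$ of $u(T)$ with $(0,\ell)$, where $\ell=L+O(1)$. We apply \eqref{key}, with $u+1$ in place of $u-1$ in the negative phase, to
\[
\zeta=e^{-(\kappa\omega^2+\omega^4)\tau}\sin(\omega x),\qquad\omega=n\pi/\ell .
\]
The right-hand side of \eqref{key} integrates to $O(L^{-1/2})$. Since $|\zeta|\lesssim\sigma/L$, estimate \eqref{moment} and its analogue for $\wt_0$ show that the kink tails contribute $O(1/L)$ at times $0$ and $T$. Hence
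\[
\int_Jf(T)\sin(\omega x)\,dx=e^{-\kappa n^2\pi^2K}\int_J\theta\sin(\omega x)\,dx+o(1).
\]
The functions $y\mapsto\ell f(T,\ell y)$ are bounded in $L^2(0,1)$, and we have just found the limits of their sine coefficients. They therefore converge weakly to $\Theta(K,\cdot)$, where $\Theta_s=\kappa\Theta_{yy}$ with zero boundary values and $\Theta(0,\cdot)=1$. In particular,
\[
\int_Jf(T)\,dx\to\gamma:=\int_0^1\Theta(K,y)\,dy>0
\]
for both phases. Conservation of mass and \eqref{Uform} give $b(T)-a(T)=L-\gamma+o(1)$.

The layers of any translate of $w$ are a distance $L+o(1)$ apart, again by \eqref{Uform}. So one of the points $a(T)$, $b(T)$ has distance at least $\gamma/3$ from both of them. At this point $u(T)$ vanishes, while the translate has modulus at least $v(\gamma/3)-\eta$.
\end{proof}

\appendix
\section{Proofs of the EED estimates}

\subsection{Estimates relative to the two-layer profile}

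\begin{proof}[Proof of Lemma~\ref{l:eed}]
Let $g(s)=\operatorname{sign}(1-s^2)\sqrt{2G(s)}$. This is an even $C^1$ function with $gg'=G'$, $g'(1)=-\sqrt\kappa$, and $v'=g(v)$. Using translations and the symmetries $x\mapsto-x$ and $u\mapsto-u$, it suffices to study a phase $J=(0,\ell)$ on which $\chi=1$. Here $L/5\le\ell\le\infty$.

\step1 Two first-order equations. Set $r=u_x-g(u)$, so that $\|r\|_2\lesssim1$. Direct computation gives
\begin{equation}\label{odes}
(u-v)_x=q\,(u-v)+r,\qquad r_x=-g'(u)\,r-\mu,
\end{equation}
where $q=\int_0^1g'(v+s(u-v))\,ds$. Let $k=\sqrt\kappa/2$. The coefficients $q$ and $g'(u)$ are bounded, and they are at most $-k$ wherever $u$ and $v$ are close to $1$. By \eqref{lay}, this holds outside a subset of $J$ of measure $O(1)$. Consequently
\[
\exp\int_x^yq+\exp\int_x^yg'(u)\lesssim e^{-k(y-x)}\qquad\text{for }x<y\text{ in }J .
\]
We solve the first equation forward from $u(0)=v(0)=0$, and the second backward from a point $z\in J$. This yields
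\begin{align}
|u-v|(x)&\lesssim\int_0^xe^{-k(x-y)}|r(y)|\,dy,\label{fr}\\
|r(x)|&\lesssim e^{-k(z-x)}|r(z)|+\|\mu\|_\infty\qquad\text{for }x<z .\label{rmu}
\end{align}

\step2 Proof of \eqref{energy}. For any $p\le\ell$, estimate \eqref{fr}, Young's convolution inequality, and the first equation in \eqref{odes} show that
\[
\|u-v\|_{H^1(0,p)}\sim\|r\|_{L^2(0,p)} .
\]
Completing the square gives
\[
\int_0^p\tfrac12u_x^2+G(u)\,dx=\tfrac12\int_0^pr^2\,dx+\int_0^{u(p)}g=\tfrac12\int_0^pr^2\,dx+\frac{e_*}2+O\big((u(p)-1)^2\big).
\]
If $\ell=\infty$, take $p=\infty$. Otherwise, let $p$ minimize $|u-1|$ over the middle third of $J$, so that $(u(p)-1)^2\lesssim L^{-1}\|f\|_2^2+\eta$, and treat $(p,\ell)$ by reflection. In either case $\|U-v\|_{H^1(0,p)}\le\eta$.

The domain is thereby cut into four pieces, two adjacent to each layer. Summing over them shows that $E(u)-2e_*$ is comparable to $\|f\|_{H^1}^2$, up to an error $O(L^{-1}\|f\|_2^2+\eta)$. For large $L$ this is \eqref{energy}.

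\step3 Proof of \eqref{trace}. The second equation in \eqref{odes} also holds in the phase to the left of $0$. There $g'(u)\ge k$ outside a set of measure $O(1)$. So the integrating factor $\rho(x)=\exp\int_0^xg'(u)$ satisfies $\rho\lesssim e^{-k|x|}$ on both sides of $0$, and $\rho\gtrsim1$ on $(-1,1)$. Choose points $z_\pm$ with $\pm z_\pm\in(L/10,L/5)$ and $|r(z_\pm)|\lesssim1$. Since $(r\rho)_x=-\mu\rho$,
\[
\Big|\int_{z_-}^{z_+}\mu\rho\,dx\Big|\le\eta .
\]
Together with $|\mu(x)-\mu(0)|\le|x|^{1/2}D^{1/2}$, this gives $|\mu(0)|\lesssim D^{1/2}+\eta$.

\step4 Proof of \eqref{pre}. In \eqref{rmu}, choose $z\in(3\ell/4,\ell)$ with $|r(z)|\lesssim1$; if $\ell=\infty$, let $z\to\infty$ along such points. Then \eqref{fr} gives $|f|\lesssim\|\mu\|_\infty+e^{-\ell/C}$ on $(0,\ell/2)$, and by reflection on all of $J$. Hence
\[
\|f\|_2^2\lesssim\|f\|_1\|\mu\|_\infty+\eta .
\]
The equation $U_{xx}=G'(U)$ holds except at the midpoints of the bounded phases, where $U_x$ has exponentially small jumps. Therefore
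\[
\int\mu f\,dx=\int f_x^2+\big(G'(u)-G'(U)\big)f\,dx+O(\eta).
\]
So $\|f_x\|_2^2\lesssim\|f\|_1\|\mu\|_\infty+\|f\|_2^2+\eta$, and \eqref{pre} follows.

\step5 Proof of \eqref{nash}. Since $F\lesssim1\le M$, we may assume that $D\le1$. Let $R\ge1$, with $R\le L$ on the torus. Let $\varphi$ be the tent of integral one over $(x-R,x+R)$. Since $|G'(u)|\lesssim|u-\chi|$,
\[
|\mu(x)|\le\Big|\int u_x\varphi_x+G'(u)\varphi\Big|+(RD)^{1/2}\lesssim\frac MR+(RD)^{1/2}.
\]
On the torus, \eqref{trace} gives
\begin{equation}\label{mutorus}
\|\mu\|_\infty\lesssim(LD)^{1/2}+\eta,
\end{equation}
so the previous bound extends to $R>L$ up to an error $\eta$. The choice $R=(M^2/D)^{1/3}$, or $R\to\infty$ if $D=0$, yields $\|\mu\|_\infty\lesssim(MD)^{1/3}$. The additional error $\eta$ occurs only on the torus, where $M\lesssim L$. Now \eqref{nash} follows from \eqref{energy}, \eqref{pre}, and $\|f\|_1\lesssim M$.
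\end{proof}

\subsection{Estimates relative to the bump}

\begin{proof}[Proof of Lemma~\ref{l:bump}]
\step1 Shape of $w$. By \eqref{Uform} and continuity, some profile $U$ has mean $m$. Thus $E(w)\le2e_*$, and $w$ has layers by Lemma~\ref{l:layers}. From \eqref{energy} we get $\|w-U_w\|_*\le\eta$ and $E(w)=2e_*+O(\eta)$. By \eqref{Uform}, $b_w-a_w=(1+m)L+O(\eta)$.

The bump solves $w''=G'(w)-\lambda$ for a constant $\lambda$, and $w'(0)=0$. So it is even. Since its maximum is at $0$, we obtain $a_w+b_w=O(1)$. Finally, $\|w''\|_2^2=-\int G''(w)w'^2\lesssim1$, and hence $\|w'\|_*\lesssim1$.

\step2 Estimates with exponential errors. Let $u$ have mean $m$ and layers $(a,b)$. We align the first layers by setting $\bar c=a-a_w$ and $h=u-w(\cdot-\bar c)$. The mass constraint and \eqref{Uform} give
\begin{equation}\label{length}
|(b-a)-(b_w-a_w)|\le\|f\|_1+\eta .
\end{equation}
Using \eqref{Uform} once more, we find $\|h\|_*\lesssim\|f\|_*+\eta$. By \eqref{energy} and $\|f\|_1\lesssim L^{1/2}\|f\|_2$, it follows that
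\begin{equation}\label{approx}
\|h\|_*\lesssim M,\qquad\|h\|_*^2\lesssim L\E+\eta .
\end{equation}
Inserting \eqref{mutorus} into \eqref{pre} gives $\|f\|_{H^1}^2\lesssim L\|f\|_2D^{1/2}+\eta$. Hence $\E\lesssim L^2D+\eta$.

\step3 Removal of the errors. We claim that
\begin{equation}\label{exact}
\|h\|_*^2\lesssim L\E,\qquad\E\lesssim L^2D .
\end{equation}
If $\E\ge L^{-7}$, the errors in Step~2 can be absorbed. So suppose that $\E<L^{-7}$, which gives $\|h\|_*\lesssim L^{-3}$. We may assume that $h\ne0$ and, after a translation, that $\bar c=0$. Then $\int h=0$ and $h(a_w)=0$.

Let $Q(h)=\int h_x^2+G''(w)h^2$. The equation for $w$ and Taylor's formula give
\begin{equation}\label{taylor}
\E=\tfrac12Q(h)+O(\|h\|_{H^1}^3),\qquad\int\mu h\,dx=Q(h)+O(\|h\|_{H^1}^3).
\end{equation}
Let $\hat h$ be the multiple of $h$ with $\|\hat h\|_{H^1}=L^{-2}$. The function $w+\hat h$ has mean $m$, vanishes at $a_w$, and has a zero within distance one of $b_w$. These two zeros are layers, so \eqref{approx} applies to $w+\hat h$ with $\bar c=0$. Expanding its energy as in \eqref{taylor}, we find
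\[
\|\hat h\|_*^2\lesssim LQ(\hat h)+O(L^{-5}).
\]
The left-hand side is at least $L^{-4}$, so the error can be absorbed. By homogeneity, $\|h\|_*^2\lesssim LQ(h)$.

It follows that $\|h\|_{H^1}^3\lesssim L^{-2}Q(h)$, and \eqref{taylor} gives $\E\sim Q(h)\sim\int\mu h$. This proves the first part of \eqref{exact}. For the second, we use $\int h=0$:
\[
\E\lesssim\int\mu h\,dx\le(\max\mu-\min\mu)\,\|h\|_1\lesssim(LD)^{1/2}(L\E)^{1/2}.
\]

\step4 The $L^2$-closest bump. For $|y|\le L$, the explicit form of $U_w$ gives $\|U_w(\cdot-y)-U_w\|_2^2\gtrsim\min\{y^2,|y|\}$. The same holds for $w$, because $\|w-U_w\|_{H^1}\le\eta$. By minimality of $c$, we have $\|w_c-w(\cdot-\bar c)\|_2\le2\|h\|_2$. Since $h$ is bounded,
\[
|c-\bar c|\lesssim\|h\|_2+\|h\|_2^2\lesssim\|h\|_* .
\]
With $\|w'\|_*\lesssim1$ we obtain $\|u-w_c\|_*\lesssim\|h\|_*$. The lemma now follows from \eqref{length}, \eqref{approx}, and \eqref{exact}.
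\end{proof}

\end{document}
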